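# Planar Vertex Cover has a kernel with (2 − ε)k vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Planar Vertex Cover has a deterministic kernel with at most $(2-\varepsilon)k$ vertices, for an absolute constant $\varepsilon>0$. This improves the leading constant of the Nemhauser–Trotter kernel. More generally, for every $\eta>0$ there is a kernel with $\eta k+O_\eta(k-\mathrm{lp})$ vertices, where $\mathrm{lp}$ is the value of the linear relaxation. Consequently Planar Independent Set has no kernel with $(2+\varepsilon)k$ vertices unless P = NP.

## 1. Introduction

Write $\tau(G)$, $\alpha(G)$ and $\mathrm{lp}(G)$ for the vertex cover number, the independence number and the fractional vertex cover number. Planar Vertex Cover asks whether $\tau(G)\le k$ for a planar graph $G$. A *kernel* is a polynomial-time algorithm that either decides the instance or returns an equivalent planar instance $(G',k')$ with $k'\le k$.

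**Previous results.** The theorem of Nemhauser and Trotter [16] gives a kernel with $2k$ vertices, as observed by Chen, Kanj and Jia [6]. Later work improved only lower-order terms (see the survey [8]). Lampis [15] obtained $2k-c\log k$ for every constant $c$. The randomized polynomial kernel of Kratsch and Wahlström [14] for the parameter $k-\mathrm{lp}$ can be used to save a small power of $k$; see [11, 12] for related deterministic kernels. To my knowledge, no leading constant below 2 was known, even for planar graphs.

Chen, Fernau, Kanj and Xia [5] showed that a small kernel for a problem gives a lower bound for its parametric dual. Unless P = NP, the leading constant is at least $4/3$ for Planar Vertex Cover, and at least 2 for Planar Independent Set and Planar Dominating Set. Kowalik [13] passed the constant 2 for domination, with a $\frac74k$ kernel for Planar Nonblocker. We pass it for Vertex Cover and Independent Set.

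**Theorem 1.** For every $\eta>0$ there is a constant $C$ such that Planar Vertex Cover has a deterministic kernel with at most $\eta k+C\,(k-\mathrm{lp}(G))$ vertices.

**Theorem 2.** There is $\varepsilon>0$ such that:

1. Planar Vertex Cover has a deterministic kernel with at most $(2-\varepsilon)k$ vertices.
2. Unless P = NP, Planar Independent Set has no kernel with at most $(2+\varepsilon)k$ vertices.

*Proof from Theorem 1.* Take $\eta=1$, assume $C\ge2$, and put $\varepsilon=1/C$. If $k-\mathrm{lp}(G)\le k/(2C)$, Theorem 1 leaves at most $3k/2$ vertices. Otherwise the Nemhauser–Trotter kernel leaves at most $2\,\mathrm{lp}(G)\le(2-\varepsilon)k$.

For part 2, note that $\frac1{2-\varepsilon}+\frac1{2+\varepsilon}>1$. So every instance with $n\ge1$ vertices satisfies $(2-\varepsilon)k<n$ or $(2+\varepsilon)(n-k)<n$. One of the two kernels would shrink it, and iterating would solve an NP-hard problem in polynomial time. ∎

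The constant $\varepsilon$ is very small, and I do not estimate it. The question for general graphs remains open.

**Outline.** After local reductions (Section 2), the only case left is an $n$-vertex graph with an independent set of size almost $n/2$. Such a reduced graph has few odd faces (Section 3), so it can be cut into bipartite discs. The optimum inside a bipartite disc of perimeter $p$ can be verified by a planar constraint system of size $O(p^{1.95})$ (Section 4). The costs of all discs can be added up in the plane with linear overhead (Section 5). Encoding the whole system as a new Vertex Cover instance gives the kernel (Section 6).

**Standard tools.** Besides the theorems of Hall and Menger, we use the following.

- **(T1)** [16] The relaxation has a half-integral optimum, computable in polynomial time. Some minimum vertex cover contains its vertices of value 1 and avoids its vertices of value 0.
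- **(T2)** [9] For $1\le\rho\le N$, an $N$-node planar graph can be covered in polynomial time by $O(N/\rho)$ regions. Each has at most $\rho$ nodes, of which $O(\sqrt\rho)$ are boundary nodes. Every non-boundary node lies in only one region, which contains all its neighbours.
- **(T3)** [17] A planar graph of treewidth $w$ contains a subdivided wall of order $\Omega(w)$.
- **(T4)** [2] Planar Independent Set has a polynomial-time approximation scheme.
- **(T5)** [10] A crossing in a drawing can be replaced by a planar gadget of constant size that raises $\tau$ by a fixed constant.
- **(T6)** [7] For fixed $t$, graphs with $t$ labelled boundary vertices fall into finitely many classes such that exchanging two graphs of the same class in any gluing preserves planarity. This holds because planarity is definable in monadic second-order logic.

## 2. Local reductions

For $S\subseteq V(G)$, let $N(S)$ be the set of neighbours of $S$ outside $S$. Let $G_S$ be the graph on $S\cup N(S)$ formed by the edges that meet $S$. A vertex $v$ of $G_S$ is *dispensable for $S$* if
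$$\alpha(G_S-X-v)=\alpha(G_S-X)\qquad\text{for all }X\subseteq N(S).$$
In that case $\alpha(G-v)=\alpha(G)$. Indeed, given a maximum independent set $J$ of $G$, put $X=N(S)\setminus J$ and replace the part of $J$ in $G_S$ by an optimum of $G_S-X-v$.

The rules depend on two constants $c$ and $r$, chosen in Section 6.

**Rule 1.** If $\mathrm{lp}(G)<|V(G)|/2$, take a half-integral optimum. Delete its integral vertices, and decrease $k$ by the number of vertices of value 1.

**Rule 2.** If $G_S$ has at most $r$ vertices and $v$ is dispensable for $S$, delete $v$ and decrease $k$ by 1.

The third rule is a protrusion replacement in the sense of [4]. Let $H$ have $t\le c$ labelled, pairwise nonadjacent boundary vertices. For $x\in\{0,\frac12,1\}^t$, let $\tau(H,x)$ and $\mathrm{lp}(H,x)$ be the optima over covers that are at least $x$ on the boundary. The *type* of $H$ consists of its class in (T6) and the functions $\tau(H,\cdot)-\tau(H)$ and $\mathrm{lp}(H,\cdot)-\mathrm{lp}(H)$. These take half-integral values in $[0,c]$, so there are finitely many types.

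If $H$ is glued to a graph $J$ along the boundary $T$, then
$$\mathrm{lp}(J\cup H)=\min_y\big(|y|-|y_T|+\mathrm{lp}(H,y_T)\big),$$
where $y$ ranges over the half-integral covers of $J$ and $|y|$ denotes total weight. The same formula holds for $\tau$, with integral $y$. Hence replacing $H$ by a graph $H'$ of the same type changes the two optima by $\tau(H')-\tau(H)$ and $\mathrm{lp}(H')-\mathrm{lp}(H)$.

A subset of $\mathbb N^2$ has finitely many minimal elements. So we can fix finitely many *representatives* such that every $H$ has a representative $H'$ of the same type with
$$\tau(H')\le\tau(H),\qquad \tau(H')-\mathrm{lp}(H')\le\tau(H)-\mathrm{lp}(H).$$
Let $F(c)$ be the largest number of vertices of a representative.

**Rule 3.** If $G_S$ has at most $r$ vertices, $|N(S)|\le c$ and $|S|>F(c)$, replace $G_S$ by its representative $H'$. Decrease $k$ by $\tau(G_S)-\tau(H')$.

Each rule preserves planarity and the answer, and decreases the number of vertices. None increases $k$ or $k-\mathrm{lp}(G)$. For fixed $c$ and $r$, Rules 2 and 3 are finite tables, so the rules can be applied exhaustively in polynomial time.

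Call the result *reduced*. A reduced graph has $\mathrm{lp}(G)=|V(G)|/2$. Therefore $|N(A)|\ge|A|$ for every independent set $A$, and every independent set can be matched into its neighbourhood. By Rules 1 and 2, every component has more than $r$ vertices.

## 3. Reduced graphs with large independent sets have few odd faces

A face of a connected plane graph is *odd* if its boundary walk has odd length.

**Proposition 3.** For every $\xi>0$ there are $r_0$ and $\delta>0$ with the following property. Let $G$ be an $n$-vertex planar graph that is reduced with $r\ge r_0$ and has $\alpha(G)\ge(1-\delta)n/2$. Then its components, in any embeddings, have at most $\xi n$ odd faces in total.

### 3.1 Blocks and critical sets

Let $Q$ be a set of disjoint edges $a_ib_i$ of a planar graph $G$, called *pairs*, such that the vertices $a_i$ are independent. Write $|Q|$ for the number of pairs, $G_Q=G_{V(Q)}$ and $\partial Q=N(V(Q))$. Call $Q$ a *block* if no vertex is dispensable for any subset of $V(Q)$. Subsets of blocks are blocks.

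Call $Q$ *flexible* if every vertex of $G_Q$ lies in an independent set of $G_Q$ that meets every pair. Let $\mu(Q)$ be the least number of pairs whose removal from $Q$ leaves a flexible set. The graph $G$ is not changed by this removal.

A union of pairwise nonadjacent flexible sets $Q_i$ is flexible. For a given vertex $v$, use within $V(Q_i)$ a witness for $v$ if $v\in V(G_{Q_i})$, and use the $a$-vertices otherwise. Thus, if $Q\setminus S$ is partitioned into pairwise nonadjacent sets $Q_i$, then
$$\mu(Q)\le|S|+\sum_i\mu(Q_i).\tag{1}$$

Let $\Gamma=\Gamma(Q)$ be the planar graph obtained from $G_Q$ by contracting the pairs. Its *nodes* are the pairs and the *terminals* $t\in\partial Q$. For a terminal put $b_t=t$. Draw an arc $i\to j$ when $j$ is a pair and $b_ia_j$ is an edge. In particular every pair has a loop. This is the digraph pair cut viewpoint of [14], and the critical sets below correspond to their closest cuts.

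For a set $R$ of nodes, let $N^+(R)$ be the set of heads of arcs with tail in $R$, and put
$$g(R)=|R|-|N^+(R)|.$$
The function $g$ is supermodular. Call $R$ *feasible* if $\{b_i:i\in R\}$ is independent in $G_Q$. Then
$$J_R=\{b_i:i\in R\}\cup\{a_j:j\in Q\setminus N^+(R)\}$$
is the largest independent set with these $b$-vertices, and its size is $|Q|+g(R)$. It meets every pair except those in $N^+(R)\setminus R$, which we call the *defects* of $R$.

A feasible set $R$ is *critical* if $g(R')<g(R)$ for all $R'\subsetneq R$. A set $I$ of nodes *guards* a set $Y$ if every directed path from a terminal to $Y$ meets $I$.

**Lemma 4.** Let $Q$ be a block.

- (a) Every node lies in a critical set.
- (b) If $R$ is critical, there are disjoint directed paths from terminals to all defects of $R$, with every node but the last of each path in $R$.
- (c) If $I$ guards $Y$, then every critical set has at most $|I|$ defects in $Y$, and $Y$ is covered by at most $2|I|$ critical sets.

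*Proof.* (a) For $X\subseteq\partial Q$, take an inclusion-minimal maximizer $R$ of $g$ among feasible sets avoiding $X$. It is critical, and $J_R$ is an optimum of $G_Q-X$. So if a node $i$ were in no critical set, $b_i$ would be dispensable.

(b) Let $W\subseteq N^+(R)$, and let $R_W$ be the set of its in-neighbours in $R$. Then
$$g(R)\ge g(R\setminus R_W)\ge g(R)-|R_W|+|W|.$$
By Hall's theorem, some injection $N^+(R)\to R$ sends each node to an in-neighbour. Iterate it from each defect. Defects are not in its image, so the resulting sequences are disjoint and never repeat a node. They can stop only at terminals.

(c) The first statement follows from (b). For the second, let $Z$ be the set of nodes with a directed path to $Y$ that avoids $I$. Then $Z$ contains $Y\setminus I$ and no terminal, and its in-neighbours lie in $Z\cup I$.

For $S\subseteq Z$ put $h(S)=\max\{g(W):W\cap Z=S\}$, where $W$ need not be feasible. Removing $Z\cup I$ from such a $W$ lowers $|W|$ by at most $|S|+|I|$ and lowers $|N^+(W)|$ by at least $|S|$. Hence $h(S)\le h(\emptyset)+|I|$.

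Suppose $W$ attains $h(S)$ and $R$ is critical with $R\cap Z\not\subseteq S$. Then
$$h(S\cup(R\cap Z))\ge g(W\cup R)\ge g(W)+g(R)-g(W\cap R)>h(S).$$
By (a), we can therefore cover $Z$ greedily with at most $|I|$ critical sets. At most $|I|$ more cover $Y\cap I$. ∎

We will repeatedly use the following observation.

> **(∗)** Let $Y\subseteq Q$. Suppose $Y$ and its neighbours in $\Gamma$ are covered by $q$ critical sets, each with at most $t$ defects in $Y$. Then $\mu(Y)\le qt$.

To see this, remove those defects from $Y$. The sets $J_R$ are then witnesses for all $b$-vertices, and $J_\emptyset$ is a witness for all $a$-vertices.

The terminals guard everything, so every block satisfies
$$\mu(Q)\le2|\partial Q|^2.\tag{2}$$
For a grid-like block this is comparable to $|Q|$. We now use planarity to improve it to $o(|Q|)$.

### 3.2 Finding a large subset with small μ

Fix a plane drawing of $\Gamma$. A *rectangle* is a closed disc bounded by a cycle of $\Gamma$ that is divided into left, top, right and bottom paths. An $x\times y$ *mesh* in it consists of $x$ disjoint top–bottom paths and $y$ disjoint left–right paths. These paths are undirected, and meet the two sides they join only at their ends.

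**Lemma 5.** Suppose a rectangle has $N$ nodes, no terminal, and an $x\times y$ mesh with $x,y$ sufficiently large. Then there is a set $Y$ of pairs strictly inside it with $|Y|\ge xy/10$ and $|\partial Y|=O(N/\min(x,y))$.

*Proof.* Take the middle third of the paths of each family, and choose a common node for every two of these from different families. This gives at least $xy/10$ distinct nodes. A path from one of them to the boundary must meet an outer third of one family, so its length is at least $\min(x,y)/4$. Among the first $\lfloor\min(x,y)/4\rfloor$ breadth-first layers around the chosen nodes, one has $O(N/\min(x,y))$ nodes. Let $Y$ consist of all nodes before that layer. ∎

An *$L$-nest* consists of disjoint nested cycles $C_1,\dots,C_{3L}$, listed from the outside in, and a rectangle $\Delta$ with an $L\times L$ mesh strictly inside $C_{3L}$. Its *disc* is the closed disc bounded by $C_1$.

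**Lemma 6.** Fix $0<\gamma\le1\le K$, and let $L$ be sufficiently large. Suppose $Q$ is a block and $\Gamma(Q)$ has an $L$-nest whose disc contains no terminal and at most $KL^2$ nodes. Then some set $Y$ of pairs strictly inside the disc satisfies
$$|Y|=\Omega(L^2),\qquad|\partial Y|=O(L^{5/3}),\qquad\mu(Y)\le\gamma|Y|.$$
The implied constants depend only on $\gamma$ and $K$.

*Proof.* Choose a cycle $C^{\rm out}$ among the first $L$ and a cycle $C^{\rm in}$ among the last $L$, each with at most $KL$ nodes. The cycle $C^{\rm out}$ guards its closed disc. By Lemma 4(c), that disc is covered by $2KL$ critical sets, and every critical set has at most $KL$ defects in it.

Put $\sigma=\gamma/(20K)$. If every critical set has at most $\sigma L$ defects in $\Delta$, apply Lemma 5 to $\Delta$. By (∗), the resulting set has $\mu(Y)\le2K\sigma L^2\le\gamma|Y|$, and we are done.

Otherwise some critical set $R$ has more than $\sigma L$ defects in $\Delta$. By Lemma 4(b), $\Gamma[R]$ contains more than $\sigma L$ disjoint paths across the annulus between $C^{\rm out}$ and $C^{\rm in}$. We take them to meet these cycles only at their ends. Let $B$ consist of the nodes of the two cycles and the defects of $R$ inside $C^{\rm out}$. Then $|B|\le3KL$.

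Put $m=\lfloor L^{1/3}\rfloor$. Group the paths, in cyclic order, into at least $\sigma L/(4m)$ groups of $3m$ consecutive paths. The groups span disjoint rectangles, which we call *sectors*. At least half of the sectors contain at most $K'm$ nodes of $B$, where $K'=24K/\sigma$.

Fix such a sector $\Sigma$, with paths $P_1,\dots,P_{3m}$ and $|\Sigma|$ nodes. It suffices to find $Y_\Sigma$ strictly inside it with
$$|Y_\Sigma|=\Omega(mL),\qquad|\partial Y_\Sigma|=O(|\Sigma|/m),\qquad\mu(Y_\Sigma)\le\gamma|Y_\Sigma|.$$
By (1), the union of these sets then proves the lemma.

The *wings* of $\Sigma$ are the rectangles from $P_1$ to $P_m$ and from $P_{2m+1}$ to $P_{3m}$. Its *middle* is the rectangle from $P_{m+1}$ to $P_{2m}$. Put $\zeta=\gamma/(90K')$.

*Case 1: some wing contains at least $\zeta L$ disjoint left–right paths in $\Gamma[R]-B$.* Groups of $m$ consecutive such paths span $\lfloor\zeta L/m\rfloor$ disjoint rectangles. Each has an $m\times m$ mesh and has its boundary in $R$. At most $K'm=o(L/m)$ of them contain a defect of $R$.

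Consider a rectangle without defects. Every node is reachable from a terminal, by Lemma 4(c) with $I=\emptyset$. A directed path that ends in the rectangle stays in $R$ after its last visit to the boundary, since it could leave $R$ only at a defect. So all nodes of the rectangle are in $R$. By (∗), the set given by Lemma 5 has $\mu=0$. Let $Y_\Sigma$ be the union of these sets over the $\Omega(L/m)$ rectangles without defects.

*Case 2: neither wing contains that many paths.* By Menger's theorem, a set $S$ of at most $2\zeta L$ nodes meets every left–right path of either wing in $\Gamma[R]-B$.

Consider a directed path from a terminal to the middle that avoids $B\cap\Sigma$. Its last node on the boundary of $\Sigma$ lies on $P_1$ or $P_{3m}$. From there on it stays in $\Sigma$ and in $R$, and it crosses a wing. This has two consequences.

- The set $B\cap\Sigma$ guards the nodes of the middle that are not in $R$. So the middle is covered by $R$ and at most $2K'm$ further critical sets.
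- The set $S\cup(B\cap\Sigma)$ guards the whole middle. So every critical set has at most $2\zeta L+K'm\le3\zeta L$ defects there.

Each of $C_{L+1},\dots,C_{2L}$ separates the top of the middle from its bottom, and so contains a left–right path of the middle. Thus the middle has an $m\times L$ mesh. Take $Y_\Sigma$ from Lemma 5. By (∗),
$$\mu(Y_\Sigma)\le(2K'm+1)\cdot3\zeta L\le\gamma mL/10\le\gamma|Y_\Sigma|.\qquad∎$$

### 3.3 A density argument

Apply (T2) to $\Gamma(Q)$, which has $N=|Q|+|\partial Q|$ nodes, and let $Q_i$ be the set of non-boundary pairs of region $i$. We call this a *$\rho$-division* of $Q$. It has the following properties.

- There are $O(N/\rho)$ sets $Q_i$. They are pairwise nonadjacent and omit $O(N/\sqrt\rho)$ pairs.
- Each $G_{Q_i}$ has at most $2\rho$ vertices.
- $|\partial Q_i|\le O(\sqrt\rho)+t_i$ for nonnegative integers $t_i$ with $\sum t_i\le|\partial Q|$.

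**Lemma 7.** For every $\gamma>0$ there is $K$ such that every block satisfies $\mu(Q)\le\gamma|Q|+K|\partial Q|$.

*Proof.* Let $\gamma^*\le1$ be the infimum of the values $\gamma$ for which some $K$ works, and suppose $\gamma^*>0$. Then there is a sequence of nonempty blocks with
$$|\partial Q|=o(|Q|),\qquad\mu(Q)\ge(\gamma^*-o(1))|Q|.$$
By (2), $|Q|\to\infty$. Take $\rho$-divisions, where $\rho\to\infty$ slowly enough that $\rho|\partial Q|=o(|Q|)$. The sets with $t_i>0$ contain $o(|Q|)$ pairs. By (1) and the bound $\mu(Q_i)\le\rho$, there are $\Omega(|Q|/\rho)$ sets $Q_i$ with $\mu(Q_i)=\Omega(\rho)$ and $|\partial Q_i|=O(\sqrt\rho)$.

Fix such a set. Put $b=|\partial Q_i|$, and let $w$ be the treewidth of $\Gamma(Q_i)$. For any integer $h\ge1$, deleting at most $h$ bags of a tree decomposition leaves components with at most $b/h$ terminals each. Combine these components into at most $h+1$ groups with at most $2b/h$ terminals each. The pairs of a group form a block whose boundary has at most $2b/h+2h(w+1)$ vertices. By (1) and (2),
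$$\mu(Q_i)=O\big(b^2/h+h^3(w+1)^2\big).$$
Taking $h$ to be a large constant gives $w=\Omega(\sqrt\rho)$.

Put $L=\lfloor\rho^{1/8}\rfloor$. By (T3), with a suitable outer face, $\Gamma(Q_i)$ contains $\Omega(\rho/L^2)$ $L$-nests with disjoint discs. It has only $O(\sqrt\rho)$ terminals and $O(\rho)$ nodes. So at least half of these discs have no terminal and $O(L^2)$ nodes. Apply Lemma 6 to each of them, with $\gamma=\gamma^*/2$.

Let $Y$ be the union of the resulting sets, over all these nests and all these $Q_i$. Then
$$|Y|=\Omega(|Q|),\qquad|\partial Y|=o(|Q|),\qquad\mu(Y)\le\gamma^*|Y|/2.$$
Remove $Y$ and the pairs adjacent to it from $Q$, obtaining $Q'$. Since $|\partial Q'|=o(|Q|)$, the definition of $\gamma^*$ gives $\mu(Q')\le\gamma^*(|Q|-|Y|)+o(|Q|)$. Now (1) gives $\mu(Q)\le(\gamma^*-\Omega(1))|Q|$, a contradiction. ∎

### 3.4 Proof of Proposition 3

Match a maximum independent set into its neighbourhood, leaving at most $\delta n$ vertices unmatched. Take a $\rho$-division of this set of pairs, and put $r_0=4\rho$. By Rule 2, each $Q_i$ is a block. By Lemma 7, the $Q_i$ have flexible subsets whose union $Q^*$ covers all vertices of $G$ except a set $U$ with
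$$|U|=O\big(\gamma+(K+1)(\delta+\rho^{-1/2})\big)\,n.$$
Choose $\gamma$, and then $\rho$ and $\delta$, so that $|U|\le\xi n/2$. It remains to show that there are at most $2|U|$ odd faces. We may treat each component separately. The argument is an index count of the kind used for train tracks.

Contract the pairs of $Q^*$. Give the half-edges at $a_i$ the sign $-$ and those at $b_i$ the sign $+$. A walk of positive length is *smooth* if each internal node is outside $U$ and is entered and left through opposite signs. Two properties hold.

**(P1)** No smooth walk starts and ends at the same vertex of $U$. No smooth walk starts and ends at the same node outside $U$ through the same sign.

Such a walk would give an odd closed alternating walk in $G$ from a vertex $v$ to itself, beginning and ending with an edge outside $Q^*$. An independent set that contains $v$ and meets every pair would contain every second vertex of this walk, including a neighbour of $v$. This contradicts flexibility.

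**(P2)** From every node outside $U$ and for each sign, some smooth walk starting with that sign reaches $U$.

Suppose this fails at the vertex $v\in V(Q^*)$. Let $X$ consist of $v$ and the vertices reached from it by even alternating walks that start with an edge outside $Q^*$. By flexibility $X$ is independent, and $N(X)$ consists exactly of the partners of $X$. The set $S=X\cup N(X)$ is connected, so it lies in one $V(Q_i)$. In any independent set of $G_S$, the part inside $S$ can be replaced by $X$ without loss. So the partner of $v$ is dispensable for $S$, a contradiction.

Call a corner of a face a *cusp* if it is at a vertex of $U$ or its two half-edges have equal signs. The other corners are exactly the places where a pair was contracted. Hence the odd faces of $G$ correspond to the faces with an odd number of cusps.

Suppose some face has no cusp, and let $e=xy$ be an edge of its boundary walk $W$.

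- If $x\ne y$, exchange the signs at $x$ or $y$ if necessary, so that $e$ has sign $+$ at $x$ and $-$ at $y$. Contract $e$. Old smooth walks project to smooth walks, so (P2) persists. New smooth walks, including closed ones, lift by inserting $e$ or the rest of $W$ where needed, so (P1) persists. On each side of $e$ two corners merge, and the result is a cusp exactly when just one of them was.
- If $e$ is a loop, its ends have opposite signs by (P1). Delete it. Smooth walks can skip it, so both properties persist. The face without cusps merges with another face, whose cusp parity is unchanged.

Neither operation changes the number $\omega$ of faces with an odd number of cusps. Repeat until every face has a cusp. By (P1), every face then has at least two. By (P2), every node outside $U$ has at least two corners that are not cusps. If there are now $V$ nodes, $E$ edges and $\Phi$ faces, counting cusps gives
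$$2\Phi+\omega\le2E-2(V-|U|).$$
Euler's formula yields $\omega\le2|U|$. ∎

## 4. A subquadratic verifier for a bipartite disc

A *system* is a plane graph of maximum degree four whose edges, called *wires*, carry Boolean values. Each vertex has a list of permitted assignments to its wires, each of cost 0 or 1. A *solution* is an assignment permitted at every vertex, and its cost is the sum of the vertex costs. The *size* is the number of vertices. A system in a disc may also have *input* wires ending on the boundary.

Gates, guesses, tests, fan-out and wire crossings are all special vertices. So a nondeterministic Boolean circuit with $q$ gates, inputs and outputs has a system of size $O(q^2)$, with its inputs and outputs in any prescribed cyclic order.

Put $\theta=1.95$.

**Proposition 8.** Let $P$ be a bipartite graph drawn in a closed disc, with a set $T$ of $p\ge1$ vertices on the boundary. Let $M$ be a matching that covers $V(P)\setminus T$. In polynomial time one can construct an integer $z$ and a system of size $O(p^\theta)$ in the disc, with one input at each vertex of $T$, with the following property.

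For $X\subseteq T$, let $h(X)$ be $z$ plus the minimum cost of a solution with input $X$. Then $h(X)\ge\tau(P-X)$, and $h(C\cap T)\le|C\setminus T|$ for every vertex cover $C$ of $P$.

The proof uses the unit-Monge property of planar boundary distances, which also underlies the metric compression of [1]. By adding isolated boundary vertices we may assume $p\ge3$.

**Step 1: a cut function.** Let $V_0,V_1$ be the sides of $P$. Direct every edge from $V_1$ to $V_0$ with infinite capacity. For each edge of $M$, add the reverse arc with capacity 1. A set $C$ is a vertex cover exactly when the arcs leaving $C\triangle V_1$ have finite total capacity. In that case this capacity, $\mathrm{cap}(C)$, counts the edges of $M$ with both ends in $C$. So
$$|C\setminus T|=|M|+\mathrm{cap}(C)-|C\cap T\cap V(M)|.\tag{3}$$

Attach to each $t\in T$ a new node, its *port*, by arcs of capacity 1 in both directions. For $Y\subseteq T$, let $f(Y)$ be the minimum capacity of a cut whose source side contains exactly the ports of $Y$. The function $f$ is integral, submodular and computable in polynomial time. It satisfies $f(\emptyset)=f(T)=0$, and changes by at most 1 when one port changes side.

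We will realize the function
$$h(X)=|M|-|X\cap V(M)|+f\big(X\triangle(T\cap V_1)\big).$$
The last term is the minimum of $\mathrm{cap}(C)+|(C\cap T)\triangle X|$ over vertex covers $C$. Thus (3) gives $h(C\cap T)\le|C\setminus T|$. For a cover $C$ attaining the minimum, (3) also gives
$$h(X)\ge|C\setminus T|+|(C\cap T)\setminus X|=|C\setminus X|\ge\tau(P-X).$$
Put $z=|M|-|T\cap V(M)|$, and give cost 1 to each matched vertex of $T\setminus X$. It remains to build a system whose minimum cost on input $Y$ is $f(Y)$.

**Step 2: pairings.** Number the ports clockwise modulo $p$, and let *gap* $u$ lie between ports $u$ and $u+1$. For gaps $u\ne v$, let $(u,v]$ be the set of ports $u+1,\dots,v$. Put $d(u,v)=f((u,v])$ and $d(u,u)=0$. Note that $d(u,u\pm1)\le1$.

Given $Y$, gap $u$ is a *start* if $u\notin Y$ and $u+1\in Y$. It is an *end* if $u\in Y$ and $u+1\notin Y$. A *pairing* is a bijection from starts to ends, viewed as a set of chords $(u,v)$. Its *value* is the sum of $d(u,v)$ over its chords.

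*Every pairing has value at least $f(Y)$, and $d$ satisfies the triangle inequality.* Suppose $\sum_i\mathbf 1_{Y_i}-\mathbf 1_Y$ is a constant function. Uncrossing turns the sets $Y_i$ into a chain without increasing $\sum f(Y_i)$. Apart from copies of $\emptyset$ and $T$, this chain is just $Y$. Hence $f(Y)\le\sum f(Y_i)$. Apply this to the intervals of a pairing, and to $(u,v]$ and $(v,w]$ with $Y=(u,w]$.

*Some noncrossing pairing has value $f(Y)$.* Add edges of capacity zero so that the network is a triangulated disc whose boundary cycle consists of the ports. Colour the source side of an optimal cut black and the rest white. In each two-coloured triangle, join the midpoints of the two two-coloured edges.

This produces disjoint curves. Each has black on one side, so the non-closed curves form a noncrossing pairing. The nodes on the $(u,v]$ side of the curve from $u$ to $v$ form a cut for $(u,v]$. Its capacity is that of the black-to-white arcs crossed by the curve. No edge is crossed twice, so the pairing has value at most $f(Y)$.

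**Step 3: there are few long chords.** Put $s=\lceil p^{1/10}\rceil$. Call a chord $(u,v)$ *short* if $d(u,v)+d(v,u)\le s$, and *long* otherwise.

The chords of an optimal noncrossing pairing cut the disc into regions, whose adjacency graph is a tree. Define the weight of a region as its number of ports plus the values of its chords. The total weight is $p+2f(Y)\le3p$.

Around a region, all chords point the same way. By the triangle inequality, both regions next to a long chord therefore have weight greater than $s$. So the long chords form a forest on at most $3p/s$ regions, and there are at most $3p/s$ of them.

**Step 4: chords crossing a short chord.** Let $(i,j)$ be short. Let $\phi(x,y)$ be the value of $f$ on the last $x$ ports of $(i,j]$ together with the first $y$ ports of $(j,i]$. By submodularity, the integers
$$\phi(x+1,y)+\phi(x,y+1)-\phi(x,y)-\phi(x+1,y+1)$$
are nonnegative. They sum to $d(i,j)+d(j,i)\le s$, so at most $s$ are nonzero. Cut the ranges of $x$ and $y$ at the nonzero ones. On each resulting product of intervals, $\phi$ is a function of $x$ plus a function of $y$.

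Do the same with $i$ and $j$ exchanged. All chords that cross $(i,j)$ are then covered by at most $2(s+1)^2$ *additive products*. These are sets $U\times V$ on which $d(u,v)=d_1(u)+d_2(v)$, with integer terms of absolute value at most $p$.

**Step 5: the remaining chords.** Start with the convex polygon on the gaps. While some polygon has a short diagonal with at least $s^3$ of its sides on each side, split it along that diagonal.

After $q\ge1$ splits there are $q+1$ polygons, each with more than $s^3$ sides, and $p+2q$ sides in total. So $q=O(p/s^3)$. By Step 4, the chords that cross a chosen diagonal are covered by $O(p/s)$ additive products.

Every other short chord joins two corners of one final polygon that are fewer than $s^3$ steps apart along it. Call all such chords *direct*. There are $O(ps^3)$ direct chords. Each crosses $O(s^6)$ others, since a crossing chord lies in the same polygon and ends at one of the corners it skips. They can thus be drawn with $O(ps^9)$ crossings.

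**Step 6: the system.** Near the boundary, place a radial *column* at every gap, and *rows* that run around the disc across all columns. A column reads its two adjacent inputs. If its gap is a start or an end, it emits a token saying so. The token travels inward and must be consumed exactly once, in one of three ways. Consuming tokens produces integer *charges*.

1. There are $\lceil3p/s\rceil$ *general rows*. Each is idle, or guesses a chord $(u,v)$, broadcasts it along the row, and consumes a start token at $u$ and an end token at $v$. Its cell in column $w\in(u,v]$ charges $d(u,w)-d(u,w-1)$, so the charges sum to $d(u,v)$. For fixed $w$, this difference lies in $\{-1,0,1\}$, and by submodularity it is nonincreasing in the length of $(u,w]$. The cell computes it by comparing that length with two stored thresholds.
2. There is one row for each additive product $U\times V$. It consumes any start tokens in $U$ and end tokens in $V$, charging $d_1(u)$ or $d_2(v)$ for each. A running counter checks that it consumes equally many of each kind.
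3. There is one wire through the middle of the disc for each direct chord $(u,v)$. If the wire is set, it consumes a start token at $u$ and an end token at $v$, and column $u$ charges $d(u,v)$.

The charges are added along the columns and then along one extra row. A last row guesses $p$ bits, of cost 1 each when set, and checks that the number of set bits equals the total charge.

Every solution yields a pairing whose value is its cost, so its cost is at least $f(Y)$. By Steps 3–5, an optimal noncrossing pairing yields a solution of cost $f(Y)$.

All numbers have $O(\log p)$ bits, so every cell has polylogarithmic size. The total size is
$$(p^2/s+ps^9)\log^{O(1)}p=O(p^\theta).$$
This proves Proposition 8. ∎

## 5. Counting in the plane with linear overhead

We need to compare the total cost of a system with a threshold, and we cannot afford to lose a logarithmic factor. Without planarity, cardinality constraints can be encoded with linear overhead [3]. In the plane, partial sums of logarithmic length might have to cross linearly many nested cycles. We avoid this by opening those cycles.

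**Proposition 9.** Given a system of size $N$ without inputs and an integer $K$, one can construct in polynomial time a Planar Vertex Cover instance with $O(N)$ vertices that is positive exactly when the system has a solution of cost at most $K$.

*Proof.* By subdividing wires and adding unconstrained ones, assume the system is connected. Root its dual graph $D$ at the outer face and fix a breadth-first search tree.

**Opening cycles.** For $i\ge1$, consider a component of the subgraph of $D$ induced by the faces of depth at least $i$. Its complement in $D$ is connected. So the edges leaving it are dual to a cycle of the system, which we call a *ring of level $i$*. The rings are edge-disjoint and form a forest under nesting.

Partition this forest into paths by always continuing to a child of greatest height. For each path, choose a segment of a root path of the search tree that crosses exactly the rings of that path. Call this segment a *lane*, and call its edges *free*.

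In each ring, take the wire crossed by its lane and redraw it the other way round, closely alongside the rest of the ring. Rings are edge-disjoint and degrees are bounded. So all new crossings can be placed near the vertices, with $O(1)$ at each. Now a free edge of $D$ crosses no wire, and any other edge crosses at most two.

**Claim.** Any set $W$ of $m\ge1$ faces lies, together with the root, in a connected subgraph of $D$ with $O(N^{3/4}m^{1/4})$ non-free edges.

Call a ring *relevant* if it encloses a face of $W$, and a lane relevant if it crosses a relevant ring. Going up the nesting forest, successive lanes have strictly increasing lengths. So for any $\ell$, at most $m\ell$ relevant lanes are shorter than $\ell$. At most $O(N/\ell)$ lanes have length at least $\ell$. Hence $q=m+\#\{\text{relevant lanes}\}$ is $O(\sqrt{Nm})$.

Put $t=\lceil\sqrt{N/q}\,\rceil$. Choose a residue class of levels modulo $t$ whose rings have total length $O(N/t)$. Take the union of the root and:

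- the relevant lanes;
- for each relevant ring in the chosen class, the duals of all wires incident with its vertices, which form a connected subgraph;
- the first $t$ edges toward the root from each face of $W$ and from the upper end of each relevant lane.

Each path of the last kind reaches the root or crosses a chosen relevant ring. Each such ring is joined through its lane to the root or to a chosen relevant ring of smaller level. So the union is connected. It has $O(N/t+tq)=O(\sqrt{Nq})$ non-free edges, which proves the claim.

**A summation tree.** For each vertex of the system, attach to an incident face a new leaf of $D$, located at that vertex. For $0\le j\le\log_2N$, (T2) gives a set of $O(N2^{-j/2})$ nodes whose removal from $D$ leaves components with at most $2^j$ nodes. By the claim, this set can be connected to the root using $O(N2^{-j/8})$ non-free edges.

Grow a rooted spanning tree of $D$ by extending it to span these subgraphs one at a time, in order of decreasing $j$, and finally the remaining nodes. An edge added after stage $j$ has at most $2^j$ nodes below it. So only $O(N2^{-j/8})$ non-free tree edges have more than $2^j$ nodes below them. If $\beta_e$ is the bit length of the number of nodes below $e$, it follows that
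$$\sum_{e\text{ non-free tree edge}}\beta_e^4=O(N).\tag{4}$$

Modify each vertex of the system to emit its cost at its leaf. Along each non-free tree edge $e$, send the sum of the costs below it on $\beta_e$ wires. This creates $O(\beta_e)$ crossings.

Each maximal subtree of free edges, possibly a single face, has a disc neighbourhood that meets no wire. In this disc, add the incoming numbers by a balanced binary tree of adders that respects their cyclic order. Let their lengths be $\beta_1,\dots,\beta_a$, and put $B=\sum\beta_i^4\ge a$.

At height $h$ there are at most $2a/2^h$ adders. Each has size $O(h^2+\beta^2)$, where $\beta$ is the largest input length below it. They have disjoint sets of inputs, so by Cauchy–Schwarz their total size is
$$O\big(h^2a2^{-h}+\sqrt{a2^{-h}B}\,\big).$$
Summing over $h$ gives $O(B)$. By (4), all adders together have size $O(N)$. At the root, test that the sum is at most $K$.

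**Back to Vertex Cover.** We now have a system of size $N'=O(N)$, and only ask whether it has a solution. Replace each vertex by a clique on its permitted assignments, and join assignments that disagree on a wire. The system has a solution exactly when this graph has an independent set of size $N'$. The graph has $O(N)$ vertices and a drawing with $O(N)$ crossings. Apply (T5). ∎

## 6. Proof of Theorem 1

Assume $\eta\le1$. Choose constants in the following order:

1. $\kappa>0$, sufficiently small in terms of $\eta$;
2. $p_0$, sufficiently large in terms of $\kappa$;
3. $c=\lceil p_0/\kappa\rceil$, $\lambda=2F(c)+2$ and $\xi=1/(c\lambda)$;
4. $r_0$ and $\delta\le\xi$ from Proposition 3, and $r=\max(r_0,c\lambda)$.

Apply Rules 1–3 exhaustively. They increase neither $k$ nor $k-\mathrm{lp}$, so it suffices to treat the reduced instance $(G,k)$. Let it have $n$ vertices, and put $\ell=k-\mathrm{lp}(G)=k-n/2$.

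If $\ell<0$, answer no. If $\ell\ge\delta n/4$, return $(G,k)$, which satisfies the theorem with $C=4/\delta$. Otherwise use (T4) to find an independent set $A$ with $|A|\ge\alpha(G)-\delta n/4$. If $|A|<(1-\delta)n/2$, then $\alpha(G)<n-k$, and we answer no.

In the remaining case, match $A$ into its neighbourhood by a matching $M$. Embed each component of $G$ separately. At most $\xi n$ vertices are unmatched, and by Proposition 3 at most $\xi n$ faces are odd. Triangulate each component by placing a new vertex in every face and joining it to all corners. The resulting graph $\widehat G$ has at most $6n$ triangles. *Mark* the unmatched vertices of $G$ and the new vertices in odd faces.

**A small connected subgraph through the marks.** As in [11], we will cut the graph open along such a subgraph.

Every ball of radius $\lambda$ in $G$ has at least $c\lambda/2$ vertices. Otherwise one of its layers at distances $\lambda/2+1,\dots,\lambda$ has fewer than $c$ vertices. The earlier layers then form either a whole component with at most $r$ vertices or a set to which Rule 3 applies. Both are impossible.

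So a maximal set of vertices at pairwise distance greater than $2\lambda$ has at most $2n/(c\lambda)$ elements. In each component, connect these by a tree of paths of length at most $4\lambda+1$. Attach every mark by a path of length at most $2\lambda+1$, and include at least one edge in each component. This gives a subgraph $\Lambda$ of $\widehat G$ with $O(n/c)$ edges. It contains all marks and is connected within each component.

**Refining its faces.** Cutting along $\Lambda$ turns each face of $\Lambda$ into a triangulated closed disc, with one boundary vertex for each corner. Let $p$ denote the perimeter of such a disc and $a$ its number of triangles. As long as some disc has $p>p_0$ and $p^\theta>\kappa a$, we split it. This is the usual argument that a subquadratic isoperimetric inequality improves to a linear one.

Divide the boundary into four nearly equal arcs. Some two opposite arcs are joined by a path with at most $\sqrt{3a}$ vertices. To see this, note that the disc has at most $3a$ vertices. If the first and third arcs are joined by more than $\sqrt{3a}$ disjoint paths, one of these is short enough. Otherwise Menger's theorem gives a separator with at most $\sqrt{3a}$ vertices. In a triangulated disc, such a separator contains a path between the other two arcs.

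Add this path to $\Lambda$. Its length is $O(\kappa^{-1/2}p^{\theta/2})$. For large $p_0$, each resulting disc has perimeter at most $4p/5$, and their perimeters sum to at most
$$p\,\big(1+O(\kappa^{-1/2}p^{-1/40})\big).$$
Along any chain of splits, the perimeters of the discs being split decrease geometrically and exceed $p_0$. For large $p_0$, the product of these factors is therefore at most 2.

When the process stops, the total perimeter is still $O(n/c)$. Every disc has $p^\theta\le\kappa a$ or $p\le p_0$. Thus
$$\sum_{\text{discs}}p^\theta\le6\kappa n+p_0\cdot O(n/c)=O(\kappa n),\tag{5}$$
with an absolute implied constant.

**The global system.** For each disc $\Delta$, let $P_\Delta$ consist of the vertices and edges of $G$ in it, including their copies on its boundary.

The graph $P_\Delta$ is bipartite. A cycle in it encloses a union of faces of $G$ whose new vertices are interior to $\Delta$. These vertices are unmarked, so all those faces are even. Interior vertices of $P_\Delta$ are also unmarked, so the edges of $M$ incident with them form a matching that covers them. Proposition 8 therefore gives a system, an integer $z_\Delta$ and a function $h_\Delta$.

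For each vertex of $G$ on $\Lambda$, guess a bit that costs 1 when set, and send it to the inputs at all corners of that vertex. Together with the disc systems, this is a plane system. By (5) its size is $O(\kappa n)$. Its minimum cost plus $\sum z_\Delta$ equals
$$\min_{X\subseteq V(G)\cap V(\Lambda)}\Big(|X|+\sum_\Delta h_\Delta(X_\Delta)\Big),\tag{6}$$
where $X_\Delta$ is the set of copies of vertices of $X$ on the boundary of $\Delta$.

The value (6) is at least $\tau(G)$, because $X$ together with the images of minimum covers of the graphs $P_\Delta-X_\Delta$ covers $G$. It is at most $\tau(G)$: take a minimum cover of $G$, let $X$ be its part on $\Lambda$, and use the upper bound in Proposition 8 for each disc.

So $\tau(G)\le k$ exactly when the system has a solution of cost at most $k-\sum z_\Delta$. Proposition 9 turns this into an equivalent planar instance $(G',k')$ with $O(\kappa n)$ vertices, again with an absolute implied constant. For sufficiently small $\kappa$,
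$$|V(G')|\le\eta n/2\le\eta k.$$
If $k'\ge|V(G')|$, answer yes. Otherwise $k'\le k$, and we return $(G',k')$. Every step is deterministic and takes polynomial time. ∎
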